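\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\GG{\mathbb{G}}
\def\FF{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\Oa{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\mm{\mathfrak{m}}
\def\Tot{\mathrm{Tot}}

\begin{document}

\title{Chromatic splitting for invertible $K(n)$-local spectra at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which invertible $K(2)$-local spectra have a dualizable
$K(1)$-localization (at $p=2$, within a subgroup of index at most two), and at
odd primes we calculate these localizations. At higher levels we show that
chromatic splitting fails for most invertible spectra at every prime. For $p=2$
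and $n\ne3$ it fails for every $2$-adic sphere of non-integral dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a level $n\ge2$. Let $E=E_n$ be Morava $E$-theory and
$\GG=\GG_n$ the extended stabilizer group. A dualizable $K(n)$-local spectrum
$X$ has a descent spectral sequence \cite{DH}
\begin{equation}\label{descent}
H^s(\GG,E_kX)\Longrightarrow \pi_{k-s}X .
\end{equation}
For $n=2$ and $p=3$, Goerss, Henn and Mahowald \cite[Theorem 1.2]{GHM} proved that
$$
L_1X\simeq L_1(S^0_3\vee S_3^{-1})\vee L_0(S_3^{-3}\vee S_3^{-4})
$$
provided that $E_*X\cong E_*$ as twisted $\GG$-modules. Later work has
concentrated on the sphere. Its $K(1)$-localization for $n=p=2$ is in \cite{BGH},
its rational homotopy for all $n$ and $p$ is in \cite{BSSW1}, and its
$K(n-1)$-localization is studied in \cite{BMR}. The preprint \cite{OA2} announces
a counterexample to the strong splitting formula for $n=3$.

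In this paper we drop the hypothesis on $E_*X$ and let $X$ range over the Picard
group. The answer depends on a $p$-adic number. Put $N=p^n-1$. The spheres
$S^{-2Nz}$, $z\in\Z$, interpolate to invertible spectra $S(z)$, $z\in\Z_p$.
We say that $X$ has \emph{weight} $z$ if
$$
E_*X\cong \Sigma^kE_*S(z)\otimes\chi
$$
for some integer $k$ and some continuous character $\chi:\GG\to\Z_p^\times$ which
factors through the determinant and is trivial modulo $p$. By \cite{BSSW2} every
invertible spectrum has a weight unless $n=p=2$. In that case the spectra with a
weight form a subgroup of index at most $2$. Consider the condition
\begin{equation}\tag{$*$}
z\notin\Z,\text{ and infinitely many $p$-adic digits of $z$ are equal to }p-1 .
\end{equation}
For $p=2$ it says only that $z\notin\Z$.

\begin{thm}\label{main1}
Let $n=2$, let $p$ be any prime, and let $X$ be invertible of weight $z$. If $z$
satisfies $(*)$, then $K(1)_*X$ is uncountable and some $\pi_kX$ is not finitely
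generated over $\Z_p$. Otherwise $L_{K(1)}X$ is dualizable and every $\pi_kX$ is
finitely generated.
\end{thm}

At odd primes we can name the dualizable spectra which occur. Put
$C_1=S^0\vee S^{-1}$. For $\chi\ne1$ put $C_\chi=\Sigma^{-1}S/p^e$, where $e\geq 1$
is the largest integer with $\chi\equiv1$ modulo $p^e$.

\begin{thm}\label{main2}
Let $n=2$, let $p$ be odd, and let $X$ be invertible of a weight $z$ which does
not satisfy $(*)$.

a) If $z\in\Z$, suspend $X$ so that $E_*X\cong E_*\otimes\chi$ with $\chi\equiv1$
modulo $p$. Then $L_{K(1)}X\simeq L_{K(1)}C_\chi$.

b) If $z\in\Z+\frac1{p-1}$, suspend $X$ so that
$E_*X\cong E_*\otimes\det\cdot\chi$ with $\chi\equiv1$ modulo $p$. Then
$L_{K(1)}X\simeq \Sigma^2L_{K(1)}C_\chi$.

c) For all remaining $z$, $L_{K(1)}X\simeq *$.

\noindent If in addition the central element $1+p$ acts non-trivially on every
non-zero $E_kX$, then $L_0X\simeq*$ and $L_1X\simeq L_{K(1)}X$.
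\end{thm}

The $K(1)$-local part of the theorem of \cite{GHM} is the case $p=3$, $\chi=1$ of
(a), and it is one of our inputs. The obstruction $(*)$ persists at higher
levels, however small the prime.

\begin{thm}\label{main3}
Let $n\ge2$ and $(n,p)\ne(3,2)$. If $z$ satisfies $(*)$, then $K(n-1)_*S(z)$ is
uncountable.
\end{thm}

\begin{cor}\label{two}
Let $p=2$, $n\geq 2$, $n\ne3$ and $z\in\Z_2\smallsetminus\Z$. Then
$L_{K(n-1)}S(z)$ is not dualizable, and the homotopy groups of $S(z)$ are not all
finitely generated over $\Z_2$.
\end{cor}

Finite generation for $z\in\Z$ is the theorem announced in \cite{OA1}, which we
do not use. Granting it, the last assertion of the corollary is best possible.

Our final result allows all intermediate heights and all exotic twists. Let
$\kappa_n$ be the group of invertible $P$ with $E_*P\cong E_*$. Call $X$
\emph{large at height $t$} if $\pi_*L_{K(t)}(X\wedge F)$ is uncountable for a
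finite spectrum $F$ of type $t$. In that case $L_{K(t)}X$ cannot be built from
finitely many local spheres, so no formula of chromatic splitting type holds.

\begin{thm}\label{main4}
Let $p$ be any prime, $n\ge2$ and $P\in\kappa_n$. For almost all $z\in\Z_p$, with
respect to Haar measure, $S(z)\otimes P$ is large at every height $0<t<n$.
\end{thm}

The closest earlier work is at level $2$ and primes $p\ge5$. There Hovey and
Strickland \cite[Proposition 15.7]{HS} showed that finite generation fails for
most invertible spectra, and Li \cite{Li} found a necessary and sufficient
numerical condition for it. So for $p\ge5$ the statements on $\pi_kX$ in Theorem
\ref{main1} are due to Li. Torsion free classes in Picard graded cohomology are
also noted in \cite[\S5]{PV}. These arguments use explicit calculations and the
collapse of (\ref{descent}). At small primes (\ref{descent}) does not collapse,
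and our main new tool is Proposition \ref{frob}: in $K(n-1)$-homology, high
Frobenius powers of one-dimensional classes support no short differentials.

Some questions remain open here. We do not calculate $L_0X$ when $1+p$ acts
trivially on some non-zero $E_kX$, nor the homotopy type of $L_{K(1)}X$ when $(*)$
holds or $p=2$. We prove no converse to Theorem \ref{main3} for $n\ge3$, and its
proof needs $n^2\le2p^{n-1}$, which excludes $(n,p)=(3,2)$.

Section 2 collects background and section 3 contains the algebra. In section 4 we
study $K(n-1)$-homology and prove Theorem \ref{main3}. Section 5 treats level $2$,
and section 6 proves Theorem \ref{main4}.

\section{Background}

We write $\otimes$ for the $K(n)$-local smash product. We have
$E_*=W(\FF_{p^n})[[u_1,\dots,u_{n-1}]][u^{\pm1}]$ with $|u|=-2$,
$v_i=u_iu^{1-p^i}$ and $v_n=u^{-N}$. Let $I_t=(p,v_1,\dots,v_{t-1})$. The central
subgroup $Z=\Z_p^\times$ of $\GG$ fixes $E_0$ and acts on $u$ by multiplication.

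The spectral sequence (\ref{descent}) comes from the cosimplicial spectrum
$R^\bullet\otimes X$, where $R^s=E^{\otimes(s+1)}$. By the Hopkins--Ravenel
theorem its $\Tot$ tower is pro-constant, uniformly in $X$; see \cite{Ma}. Hence
there is an $r_0$, depending only on $n$ and $p$, such that
$E_{r_0}=E_\infty$ and this page vanishes in filtrations $s\ge r_0$. The spectral
sequence still converges after smashing with any spectrum or inverting a self map.

Choose a tower $\{T_i\}$ of generalized Moore spectra of type $n$ as in
\cite[\S4]{HS}. If $X$ is dualizable, then $\pi_kX=\lim\pi_k(X\wedge T_i)$ is a
limit of finite groups.

\begin{rem}\label{large}
Let $F$ be finite of type $t$, $0<t<n$, with $v_t$-self map $v$. For $E(n)$-local
$X$ we have $L_{K(t)}(X\wedge F)\simeq v^{-1}X\wedge F$ by
\cite[Corollary 6.10]{HS}. Largeness is independent of $F$ by the thick
subcategory theorem. If $K(t)_*X$ is uncountable, then $X$ is large, because
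$K(t)$ has countably many cells. If $X$ is large, then $L_{K(t)}X$ is not
dualizable. Moreover some $\pi_k(X/p)$ is infinite, so the groups $\pi_kX$ are not
all finitely generated.

Now let $t=n-1$ and let $X$ be dualizable. Since $F/v^L$ has type $n$, the kernel
of $v^L$ on $\pi_k(X\wedge F)$ is finite, so the $v$-power torsion is countable.
An infinite profinite group is uncountable. Thus if $X$ is not large at height
$n-1$, all groups $\pi_k(X\wedge F)$ are finite.
\end{rem}

Let $\Lambda=\lim_m\Z/2Np^m$. The assignment $k\mapsto S^k$ extends to a
homomorphism $\lambda\mapsto S^\lambda$ from $\Lambda$ to the Picard group, with
$S^\lambda\otimes T_i\simeq\Sigma^kT_i$ for integers $k$ close to $\lambda$; see
\cite{HMS} and \cite[\S14]{HS}. We put $S(z)=S^{-2Nz}$. Then $E_*S(z)$ is free on
a generator $v_n^z$ of degree $0$, on which $g\in\GG$ acts by $(gv_n/v_n)^z$.

\begin{lem}\label{constant}
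Let $f:W'\to W$ be a map in the thick subcategory generated by $L_{K(n)}T_1$. For
integers $k$ sufficiently close to $\lambda$, the maps $S^\lambda\otimes f$ and
$\Sigma^kf$ are isomorphic in the homotopy category.
\end{lem}

\begin{proof}
The tower $\{T_i\wedge W\}$ is pro-isomorphic to $W$, and likewise for $W'$. So
for large $i$ the inclusions of the bottom cell have retractions
$\mu:T_i\wedge W\to W$ and $\mu':T_i\wedge W'\to W'$ compatible with $f$. An
equivalence $\Sigma^kT_i\simeq S^\lambda\otimes T_i$ restricts to
$\epsilon:S^k\to S^\lambda\otimes T_i$. The map
$(1\otimes\mu)(\epsilon\otimes W):\Sigma^kW\to S^\lambda\otimes W$ is an
equivalence, since $\epsilon$ represents a generator in $E$-homology. The same
holds for $W'$.
\end{proof}

\begin{rem}\label{det}
By \cite[Theorems A and D]{BSSW2} the group of invertible Morava modules is
topologically generated by $\Sigma E_*$ and twists by characters of the
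determinant, together with one further class of order $2$ if $n=p=2$. With
$r=N/(p-1)$, the element $u^rv_n^{1/(p-1)}$ transforms by the Teichm\"uller part
of $\det$. So $E_*\otimes\det$ has weight $1/(p-1)$. This gives the statement
about weights in the introduction.

Let $p$ be odd, let $\GG^1$ be the kernel of the projection of $\det$ to
$1+p\Z_p$, and let $\psi$ generate $\GG/\GG^1$. A character $\chi$ of $\GG/\GG^1$
is realized by the fiber $S\langle\chi\rangle$ of $\psi-c$ on $E^{h\GG^1}$, where
$c=\chi(\psi)^{\pm1}$ according to conventions; compare \cite{BBGS}. Every
invertible spectrum is therefore a suspension of some
$S(z)\otimes S\langle\chi\rangle\otimes P$ with $P\in\kappa_n$. Since
$S\langle\chi\rangle/p\simeq L_{K(n)}S/p$, Theorems \ref{main3} and \ref{main4}
are unaffected by twisting with $\chi$.
\end{rem}

\section{The algebraic calculations in the case of $E_*X/I_{n-1}$}

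In this section and the next, $t=n-1$. Put $\Oa=E_0/I_t=\FF_{p^n}[[u_t]]$, and
let $\KK$ be its field of fractions. A \emph{representation} is a finite
dimensional $\KK$-vector space with a continuous semilinear action. Its cohomology
is the colimit of the continuous cohomology of its stable $\Oa$-lattices.

\begin{lem}\label{faithful}
The group $\GG/Z$ acts faithfully on $\KK$. Every representation of $\GG$ has only
finitely many invariant vectors.
\end{lem}

\begin{proof}
An element acting trivially on $\Oa$ fixes $\FF_{p^n}$ and lifts to an
automorphism of the $p$-divisible group over $\Oa$. The endomorphisms of this
group form an order in a division algebra over $\mathbb{Q}_p$. They act on the
\'etale quotient of the generic fiber, which has height $1$. So the order is
$\Z_p$.

Let $\SS_n\subset\GG$ be the subgroup fixing $\FF_{p^n}$. If the closed subfield
$\KK^{\SS_n}$ were larger than $\FF_{p^n}$, it would have finite index in $\KK$,
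and $\SS_n/Z$ would be finite. So $\KK^{\GG}$ is finite. Finally, invariant vectors
which are independent over $\KK^\GG$ are independent over $\KK$.
\end{proof}

The next proof adapts Serre's argument on torsion free profinite groups \cite{Se}.

\begin{prop}\label{cd}
If $M$ is a representation of $\GG/Z$, then $H^s(\GG/Z,M)=0$ for $s>d=n^2-1$.
\end{prop}

\begin{proof}
Call an open subgroup of $\GG/Z$ \emph{good} if the conclusion holds for all of
its representations. By Shapiro's lemma, open subgroups of good groups are good.
Call a closed subgroup good if it lies in a good open subgroup. By the transfer,
it suffices to show that a Sylow pro-$p$ subgroup is good.

We first show that a finite subgroup $C$ is good. Let $\Oa_*$ be the part of
$E_*/I_t$ in degrees divisible by $2(p-1)$. The center acts trivially on it, and
it contains the invariant $v_t$. Since $C$ acts faithfully on $\KK$, there are
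$a\ge0$ and $\theta\in\Oa_*$ with $\sum_{g\in C}g\theta=v_t^a$. Choose a torsion
free open normal pro-$p$ subgroup $U$ fixing $\theta$ modulo $v_t^{a+1}$, and put
$H=CU$. By Lazard's theorem $U$ has cohomological dimension $d$.

Let $B$ be a lattice in a representation of $H$, and $B_*=B\otimes_\Oa\Oa_*$.
Modulo $v_t^{a+1}$ the element $v_t^a$ is a transfer from $U$, so it annihilates
$H^s(H,B_*/v_t^{a+1})$ for $s>d$. Hence
$v_t^aH^s(H,B_*)\subseteq v_t^{a+1}H^s(H,B_*)$. As $H^s(H,B_*)$ is
$v_t$-adically separated in each degree, $v_t^aH^s(H,B_*)=0$. So $H$ is good.

Now suppose the Sylow subgroup is not good. By compactness and Zorn's lemma it
contains a minimal closed subgroup $C$ which is not good. This $C$ is infinite and
analytic, so it is not elementary abelian. By Serre's theorem there are non-zero
$y_1,\dots,y_k\in H^1(C,\FF_p)$ whose Bocksteins satisfy $\prod\beta y_i=0$. The
kernels of the $y_i$ are good by minimality. So the classes and the relation extend
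to an open $H\supseteq C$ for which each $H_i=\ker(y_i|H)$ is good. The exact
sequence
$$
0\to M\to\mathrm{Ind}_{H_i}^HM\to\mathrm{Ind}_{H_i}^HM\to M\to0
$$
shows that multiplication by $\beta y_i$ is injective on $H^s(H,M)$ for $s>d$.
The product of these maps is zero, so $H$ is good. This is a contradiction.
\end{proof}

We next use the elements of Miller, Ravenel and Wilson \cite[Theorem 5.10]{MRW}.
For $m\ge1$ they give $x_m\in E_{2Np^m}/I_t$ which is congruent to $v_n^{p^m}$
modulo $v_t$ and invariant modulo $v_t^{a_m}$. Here $a_1=p$, and for $m>1$ we have
$a_m=pa_{m-1}+p-1$ if $m\equiv1$ modulo $t$, and $a_m=pa_{m-1}$ otherwise. (For
$n=p=2$ their exponent is slightly larger.) Solving the recursion gives a constant
$C$ with
\begin{equation}\label{am}
a_m\ge \frac{Np^{m-1}}{p^t-1}-C .
\end{equation}
For $z\in\Z_p$, let $z^{(m)}\in[0,p^m)$ be the residue of $z$ modulo $p^m$.

\begin{prop}\label{H1}
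If $X$ has a weight $z$ satisfying $(*)$, then $X$ has a suspension $Y$ with
$E_*Y$ even and $H^1(\GG,\KK\otimes E_0Y)$ uncountable.
\end{prop}

\begin{proof}
We may assume that $M_*=E_*X/I_t$ is $(E_*/I_t)v_n^z$. Put $r_m=p^m-z^{(m)}$.
Since $z\notin\Z$, both $z^{(m)}$ and $r_m$ tend to infinity. Consider the
infinitely many $m$ for which the digit of $p^{m-1}$ in $z$ is $p-1$. For these,
$r_m=p^{m-1}-z^{(m-1)}$. By (\ref{am}), the integer
$j_m=\lfloor Nr_m/(p^t-1)\rfloor$ is at most $a_m$ once $m$ is large.

Write $x_m=v_n^{p^m}w$ with $w\in1+u_t\Oa$, and put
$\sigma=(z+r_m)/p^m\in\Z_p$. The generator
$y_m=v_n^{r_m}w^\sigma v_n^z$ of $M_{2Nr_m}$ satisfies
$gy_m/y_m=(gx_m/x_m)^\sigma$, so it is invariant modulo $v_t^{a_m}$. Thus
$y_m/v_t^{j_m}$ is an invariant of $M_*/v_t^\infty$ of exact $v_t$-order $j_m$. Its
degree lies in $[0,2p^t-2)$. Since $j_m\to\infty$, the group
$H^0(\GG,M_*/v_t^\infty)$ is infinite in some even degree $k$.

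By Lemma \ref{faithful}, $H^0(\GG,v_t^{-1}M_*)$ is finite in that degree. So the
profinite group $H^1(\GG,M_k)$ is infinite, hence uncountable. The kernel of
$v_t^L$ on it is a quotient of a finite group $H^0(\GG,M_*/v_t^L)$ in a single
degree. Therefore its image in $v_t^{-1}H^1(\GG,M_*)$ is uncountable. Take
$Y=\Sigma^{-k}X$.
\end{proof}

For the rest of this section $n=2$ and $p$ is odd. Put $q=2p-2$ and
$H_k=H^*(\GG,E_k/p)$. Torsion will mean $v_1$-power torsion. We need only the
following consequence of the known calculations. For $m\ge0$ and $a\in\Z$ let
$$
J(m,a)=\Big[ap^m-\frac{p^m}{p-1},\ ap^m\Big]\subset\mathbb{R}.
$$

\begin{prop}\label{towers}
There is a constant $C$ with the following properties.

a) If $x\in H_k$ is torsion and $v_1^Lx\ne0$, then the interval
$[k/2N,(k+Lq)/2N]$ lies in the $C$-neighborhood of some $J(m,a)$.

b) For $k\ge C$, the map $v_1:H_k\to H_{k+q}$ is surjective modulo torsion.
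\end{prop}

\begin{proof}
We measure internal degrees in units of $2N$ and ignore bounded errors.

Let $p\ge5$. By \cite{Sh}, as presented in \cite[\S3]{Be}, the module
$H^*(\GG,E_*/(p,v_1^\infty))$ is the tensor product of the exterior algebra on
$\zeta$ with a direct sum of $v_1$-towers. Two towers are infinite. They consist
of the classes $1/v_1^j$ and $h_0/v_1^j$, and come from $v_1^{-1}H_*$. Apart from
towers of bounded length, the others occupy intervals of the following forms:
$$
\begin{array}{ll}
{[ap^m-p^{m-1},\ ap^m]} & (\text{on } v_2^{ap^m}),\\[2pt]
{[ap^m-\frac{p^m}{p-1},\ ap^m]} & (\text{on } v_2^{ap^m}h_0),\\[2pt]
{[ap^{m+2}-p^{m+1}-\frac{p^m}{p-1},\ ap^{m+2}-p^m]} & (\text{on } v_2^{(ap^2-1)p^m}h_0),\\[2pt]
{[ap^m-\frac{p^m}{p-1},\ ap^m-\frac{p^{m-1}}{p-1}]} & (\text{on } v_2^{ap^m}G_m).
\end{array}
$$
The third lies in $J(m+2,a)$ and the others in $J(m,a)$. The connecting
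homomorphism identifies the sum of the finite towers with the torsion in $H_*$,
which gives (a). The image of $v_1^{-1}H_*$ is divisible, so it is the sum of the
infinite towers. These vanish in large degrees, which gives (b).

Let $p=3$. Then $H_*=H^*(\GG^1,E_*/3)\otimes\Lambda(\zeta)$. We use the
calculation of \cite{HKM} in the form of \cite[Theorems 3.1 and 3.3]{GHM}. It is
organized by a spectral sequence with four columns converging to
$H^*(\GG^1,E_*/3)$, whose rows above the bottom row are annihilated by $v_1^2$. So
the edge map from the cohomology of the bottom row has kernel and cokernel
annihilated by a fixed power of $v_1$. The bottom row is the degreewise product of
two free modules, on $\Delta_0$ and $b_1$, and of two term complexes whose
differential is a power of $v_1$. Apart from those of bounded length, the
resulting towers occupy the following intervals:
$$
\begin{array}{ll}
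{[3^{m+1}a-3^m,\ 3^{m+1}a]} & (\text{from } \Delta_{2a3^m},\ 3\nmid a),\\[2pt]
{[k-\frac32 3^m,\ k]} & (\text{from } b_{2k+1},\ k=3^{m+1}(3a+1)),\\[2pt]
{[k-\frac52 3^m,\ k]} & (\text{from } b_{2k+1},\ k=3^m(9a+8)),\\[2pt]
{[\frac l2-3^m,\ \frac l2]} & (\text{from } \overline b_l,\ l=3^m(18a+5)\text{ or }3^m(18a+17)).
\end{array}
$$
The third lies in some $J(m+2,a')$ and the others in some $J(m+1,a')$. Each has
distance at least $3^m/2$ from the origin, so only finitely many towers meet a
given degree. Thus the cohomology of the bottom row satisfies (a), and modulo
torsion it is finitely generated over $\FF_3[v_1]$. Both properties pass to
$H_*$ after enlarging $C$, and the second implies (b).
\end{proof}

\begin{prop}\label{vanish}
Suppose that $z$ has finitely many digits $p-1$ and lies neither in $\Z$ nor in
$\Z+\frac1{p-1}$. Let $M_*=(E_*/p)v_2^z$. Then $v_1^{-1}H^*(\GG,M_*)=0$.
\end{prop}

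\begin{proof}
The digits of $z$ are eventually at most $p-2$, and they are not eventually $0$ or
eventually $p-2$. So both $z^{(m)}$ and $p^m\frac{p-2}{p-1}-z^{(m)}$ tend to
infinity. For $m\le b$, these two numbers are the distances from $z^{(b)}$ to the
ends of the gap between the intervals $J(m,a)$ which contains it. For $m>b$ the
distances are at least as large as for $m=b$. Hence, given $B$, there is an $m_0$
such that $z^{(b)}$ has distance more than $B$ from every $J(m,a)$ whenever
$b,m\ge m_0$.

Write $k_b=k+2Nz^{(b)}$. The intervals with $m<m_0$ have bounded length. So
Proposition \ref{towers}(a) gives, for each $k$, an integer $L(k)$ such that for
all large $b$:
\begin{enumerate}
\item[(i)] $v_1^{L(k)}$ annihilates the torsion in $H_{k_b}$;
\item[(ii)] no non-zero torsion class in $H_{k_b}$ is divisible by $v_1^{L(k)}$.
\end{enumerate}

Let $x\in H^s(\GG,M_k)$ and $L=L(k)$. We claim that $v_1^Lx=0$. It suffices to
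prove this with coefficients modulo $v_1^{A+L}$, for each $A\geq 1$. Put
$L'=L(k-Aq)$ and take $b$ large, with $p^b\ge A+L+L'$. Since $v_2^{p^b}$ is
invariant modulo $(p,v_1^{p^b})$, the substitution $v_2^z\mapsto v_2^{z^{(b)}}$
identifies $M_*/v_1^{p^b}$ with a shift of $E_*/(p,v_1^{p^b})$. Thus $x$ gives
classes
$$
x'\in H^s(\GG,E_*/(p,v_1^{A+L'}))\quad\text{and}\quad
x''\in H^s(\GG,E_*/(p,v_1^A))
$$
of internal degree $k_b$. Their boundaries satisfy
$\partial x''=v_1^{L'}\partial x'$, and this is a torsion class in $H_{k_b-Aq}$.
It vanishes by (ii), so $x''$ lifts to some $y\in H_{k_b}$. As $b$ is large,
Proposition \ref{towers}(b) gives $y=y_0+v_1^Ay_1$ with $y_0$ torsion. By (i),
$v_1^Ly=v_1^{A+L}y_1$. So $v_1^Lx$ is zero modulo $v_1^{A+L}$.
\end{proof}

\section{The $K(n-1)$-homology calculation}

Let $E'$ be Morava $E$-theory of height $t=n-1$, let $\mm\subset E'_0$ be the
maximal ideal, and let $K'=E'/\mm$. The spectrum $K'$ is a finite wedge of
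suspensions of $K(t)$.

By Landweber exactness, $A=K'_0E$ classifies isomorphisms between the Honda formal
group of height $t$ and the formal group of $E$. It is therefore a pro-Galois
extension of $\FF_{p^t}\otimes\KK$ with group $\SS_t$, and a countable union of
$\GG$-stable finite \'etale $\KK$-algebras $A_i$. An element of $Z$ fixes $E_0$
and acts on the formal group by a scalar. So $Z$ acts on $A$ through the central
subgroup $\Z_p^\times$ of the Galois group. We define the cohomology of
$A\otimes_{E_0}E_0X$ as the colimit over $i$.

\begin{prop}\label{Kss}
Let $X$ be invertible with $E_*X$ even. There is a convergent spectral sequence
with abutment $K'_*X$, whose $E_2$-term is $H^s(\GG,A\otimes E_0X)$ in even
internal degrees and zero in odd ones. It vanishes for $s\ge n^2$.
\end{prop}

\begin{proof}
Use $K'\wedge(R^\bullet\otimes X)$. The homotopy of $R^s\otimes X$ is the flat
$E_*$-module of continuous maps $\GG^s\to E_*X$. So its $K'$-homology is obtained
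by tensoring with $K'_*E$. This identifies the $E_1$-term with the colimit of the
continuous cochains on the stable lattices $B$ in the $A_i\otimes E_0X$.

By Galois descent, $H^j(Z,A\otimes E_0X)=0$ for $j>0$. Each $H^j(Z,B)$ is a
finitely generated $\Oa$-module, so it maps to zero for some larger lattice. The
Hochschild--Serre spectral sequence now identifies the $E_2$-term with
$H^*(\GG/Z,(A\otimes E_0X)^Z)$, and Proposition \ref{cd} applies.
\end{proof}

For $Y$ invertible with $E_*Y$ even, the $p^c$-th power map on coefficients
induces a homomorphism
$$
\varphi^c:H^1(\GG,A\otimes E_0Y)\longrightarrow H^1(\GG,A\otimes E_0Y^{\otimes p^c}).
$$

\begin{lem}\label{image}
For $Y$ as in Proposition \ref{H1} and every $c\ge0$, the image of $\varphi^c$ is
uncountable.
\end{lem}

\begin{proof}
The power map $\KK\otimes E_0Y\to A_i\otimes E_0Y^{\otimes p^c}$ is an injection
of representations, if we let $\KK$ act on the target through the $c$-th power of
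Frobenius. Its cokernel has finitely many invariants by Lemma \ref{faithful}. So
the induced map on $H^1$ has finite kernel, and the colimit over $i$ has countable
kernel.
\end{proof}

Here is the key result. The idea is that a class with $p$-power roots of all
orders is defined over a spherical Witt vector ring, where the spectral sequence
is sparse. The use of such rings to map into $K(t)$-local ring spectra follows
\cite{BSY}.

We recall from \cite[Example 5.2.7]{Lu} that a perfect $\FF_p$-algebra $P$ has a
connective $p$-complete $E_\infty$-ring $S_{W(P)}$ with
$H\FF_p\wedge S_{W(P)}\simeq HP$. Maps from $S_{W(P)}$ to a connective
$p$-complete $E_\infty$-ring $T$ form the discrete set of ring maps
$P\to\pi_0T/p$. As a spectrum, $S_{W(P)}$ is a $p$-completed wedge of copies of
$S^0$.

\begin{prop}\label{frob}
There is a $c$ such that, for every invertible $Y$ with $E_*Y$ even, each class in
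the image of $\varphi^c$ survives to the page $E_{2p^t-1}$ of the spectral
sequence for $K'_*Y^{\otimes p^c}$.
\end{prop}

\begin{proof}
Put $r=2p^t-1$. A class in $H^1$ is an element of $\pi_{-1}\Tot^1$, and we must
lift it to $\Tot^r$. We truncate all cosimplicial objects at $r$, so that
$\Tot^r$ is a finite limit. Suppose that for every $c$ there are $Y_c$ and a
normalized cocycle $\xi_c$ such that $\xi_c^{p^c}$ does not lift.

\emph{Step 1: a reduced product.}
Let $T^\bullet=L_{K(t)}(E'\wedge R^\bullet)$. This is a cosimplicial
$E_\infty$-ring, and $T^\bullet/\mm=K'\wedge R^\bullet$ has even homotopy. Put
$A^\bullet=\pi_0(T^\bullet/\mm)$. For a spectrum or group $\Phi$, write
$\widetilde\Phi=\mathrm{colim}_j\prod_{c\ge j}\Phi$. This operation commutes with
finite limits and with homotopy groups. Let
$T_\infty^\bullet=L_{K(t)}\widetilde{T}^\bullet$. Its reduction modulo $\mm$ is
even, so $\pi_0T^\bullet_\infty$ is $\mm$-adically complete and pro-free, with
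reduction $\widetilde A^\bullet$.

Let $P^\bullet$ be the inverse limit of $\widetilde A^\bullet$ along Frobenius. By
completeness it is also the inverse limit of $\pi_0T_\infty^\bullet/p$ along
Frobenius. We therefore have a map of cosimplicial $E_\infty$-rings
$S_{W(P^\bullet)}\to T_\infty^\bullet$.

A generator of $E_0Y_c$ gives a $1$-cocycle $a_c\in(A^1)^\times$, and makes
$\xi_c$ an element of $A^1$ satisfying the cocycle identity twisted by $a_c$. As
$i$ varies, the sequences $(a_c^{p^{c-i}})_{c\ge i}$ and
$(\xi_c^{p^{c-i}})_{c\ge i}$ define elements $a^\flat$ and $\xi^\flat$ of $P^1$.
They satisfy the same identities.

\emph{Step 2: the twisting descends.}
For a cosimplicial ring $Q^\bullet$, put
$\Phi(Q)=\Tot^r\Sigma gl_1(Q^\bullet)$. Its points are the cartesian cosimplicial
modules which are free of rank one in each degree. Write $\lim_p$ for the inverse
limit along multiplication by $p$. The fibers of
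$\Phi(T_\infty)\to\Phi(\widetilde A)$ and $\Phi(S_{W(P)})\to\Phi(P)$ are
$p$-complete. Indeed, they are built from principal units and higher homotopy
groups. Also $p$ is invertible on $\Phi(P)$. Hence
\begin{equation}\label{teich}
{\lim}_p\Phi(T_\infty)\simeq{\lim}_p\Phi(\widetilde A),\qquad
{\lim}_p\Phi(S_{W(P)})\simeq\Phi(P).
\end{equation}

Base change of $R^\bullet\otimes Y_c$ gives a point $m_c$ of $\Phi(T)$ lying over
$a_c$. The sequences $(p^{c-i}m_c)_{c\ge i}$ define a point $m$ of
$\lim_p\Phi(T_\infty)$. Let $M^\bullet$ be its component at $i=0$. Then
$M^\bullet/\mm$ is the reduced product of the cosimplicial spectra
$K'\wedge(R^\bullet\otimes Y_c^{\otimes p^c})$.

By the second equivalence in (\ref{teich}), $a^\flat$ lifts to a point $\ell$ of
$\lim_p\Phi(S_{W(P)})$. Let $\LL^\bullet$ be its component at $i=0$. By
construction $\ell$ and $m$ have the same image in
$\lim_p\Phi(\widetilde A)$. The first equivalence in (\ref{teich}) then gives an
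equivalence $T_\infty^\bullet\otimes_{S_{W(P^\bullet)}}\LL^\bullet\simeq M^\bullet$
which respects the chosen generators modulo $\mm$. We obtain a map
$$
K(t)\wedge\LL^\bullet\longrightarrow K'\wedge\LL^\bullet\longrightarrow M^\bullet/\mm
$$
which carries the cocycle $\xi^\flat$ to the sequence $(\xi_c^{p^c})$.

\emph{Step 3: sparseness.}
We have $\pi_*(K(t)\wedge\LL^s)\cong K(t)_*\otimes P^s$, which is concentrated in
degrees divisible by $2p^t-2$. The obstruction to lifting $\xi^\flat$ from
$\Tot^{s-1}$ to $\Tot^s$ lies in $\pi_{s-2}(K(t)\wedge\LL^s)$. For $s=2$ it is the
coboundary of $\xi^\flat$, which is zero. For $2<s\le r$ the group vanishes. So
$\xi^\flat$ lifts to $\Tot^r$. Hence $\xi_c^{p^c}$ lifts for all large $c$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} and Corollary \ref{two}]
Take $c$ as in Proposition \ref{frob} and write $z=z^{(c)}+p^cz'$. Then $z'$
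satisfies $(*)$. Let $Y$ be the suspension of $S(z')$ given by Proposition
\ref{H1}, so that $Y^{\otimes p^c}$ is a suspension of $S(z)$. By Lemma
\ref{image} and Proposition \ref{frob}, uncountably many classes in filtration
$1$ survive to $E_{2p^t-1}$. Any later differential on them lands in filtration at
least $2p^t$. Since $(n,p)\ne(3,2)$ we have $2p^t\ge n^2$, so the target is zero
by Proposition \ref{Kss}. Classes in filtration $1$ are never boundaries. Thus
$K'_*S(z)$ is uncountable, and so is $K(t)_*S(z)$. The corollary follows from
Remark \ref{large}.
\end{proof}

\section{Chromatic splitting at level $2$}

In this section $n=2$.

\begin{proof}[Proof of Theorem \ref{main2}]
Part (c) follows from Proposition \ref{vanish} and the $v_1$-localized spectral
sequence (\ref{descent}) for $X/p$.

For (a), write $X\simeq S\langle\chi\rangle\otimes P$ with $P\in\kappa_2$, as in
Remark \ref{det}. Then $X$ is the fiber of $\psi-c$ on $E^{h\GG^1}\otimes P$. There
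is an equivalence
$$
L_{K(1)}S^0\simeq L_{K(1)}(E^{h\GG^1}\otimes P)
$$
under which $\psi$ acts as the identity on $\pi_0$. For $p=3$ this is
\cite[Theorem 5.7]{GHM}, which identifies $\pi_0$ with $\Z_3$ times the
$\GG$-invariant generator of $E_0P$. For $p\ge5$ we have $\kappa_2=0$ \cite{HMS}.
The unit map is then an equivalence, because the calculation quoted in Proposition
\ref{towers} gives
$v_1^{-1}H^*(\GG^1,E_*/p)=\FF_p[v_1^{\pm1}]\otimes\Lambda(h_0)$. Self maps of
$L_{K(1)}S^0$ are determined by $\pi_0$. So $L_{K(1)}X$ is the fiber of $1-c$ on
$L_{K(1)}S^0$, which is $L_{K(1)}C_\chi$.

For (b) we use duality. Let $I$ be the Brown--Comenetz dual of the sphere, let
$M_j$ be the fiber of $L_j\to L_{j-1}$, and put $\mathbb{I}_j=F(M_jS^0,I)$. By
Gross--Hopkins duality \cite{St}, $\mathbb{I}_2$ is invertible with
$E_*\mathbb{I}_2\cong\Sigma^2E_*\otimes\det$, and
$\mathbb{I}_1\simeq L_{K(1)}S^2$. So $\Sigma^2X\simeq F(Y,\mathbb{I}_2)$ for an
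invertible $Y$ with $E_*Y\cong E_*\otimes\chi^{-1}$. There is a cofiber sequence
$$
F(L_1Y,I)\longrightarrow F(Y,I)\longrightarrow F(M_2Y,I)\simeq\Sigma^2X .
$$

By (a) and Remark \ref{large} the groups $\pi_k(Y/p)$ are finite. So each embeds in
some $\pi_k(Y/p\wedge T_i)$, where $v_1$ is nilpotent. Hence no non-zero element
of $\pi_k(Y/p)$ is divisible by a sufficiently high power of $v_1$. Dually, $v_1$
acts locally nilpotently on $\pi_*F(Y/p,I)$. By \cite[Lemma 5.1]{GHM},
$L_{K(1)}F(Y,I)\simeq*$. The rational spectrum $F(L_0Y,I)$ is also
$K(1)$-acyclic. Therefore
$$
\Sigma^2L_{K(1)}X\simeq\Sigma F(M_1Y,I)\simeq\Sigma F(L_{K(1)}Y,\mathbb{I}_1).
$$
By (a), $L_{K(1)}Y\simeq L_{K(1)}C_\chi$. The dual of $C_\chi$ is
$\Sigma C_\chi$, so the right hand side is $\Sigma^4L_{K(1)}C_\chi$.

Finally, the central element $1+p$ acts on each $E_kX$ by a scalar in $\Z_p$, and
it acts trivially on cohomology. If none of these scalars is $1$, the $E_2$-term
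of (\ref{descent}) is torsion, and $L_0X\simeq*$ by the vanishing line. The
hypothesis excludes $\chi=1$ in (a) and (b), so $L_0L_{K(1)}X\simeq*$ as well. The
fracture square gives $L_1X\simeq L_{K(1)}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The spectral sequence of Proposition \ref{Kss} is concentrated in filtrations
$s\le3$ and in even internal degrees. Its only possible differential is $d_3$ from
$H^0$ to $H^3$. Here $A^Z=\KK$, so $H^0$ is finite by Lemma \ref{faithful}.

If $z$ satisfies $(*)$, then $H^1$ is uncountable for a suspension of $X$, by Lemma
\ref{image} with $c=0$. So $K(1)_*X$ is uncountable, and Remark \ref{large} gives
the assertion on homotopy groups.

Suppose that $(*)$ fails. For $p$ odd, $L_{K(1)}X$ is dualizable by Theorem
\ref{main2}. For $p=2$ we have $z\in\Z$, so up to suspension the $E_2$-term for $X$
is that for the sphere. By \cite{BGH},
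$$
L_{K(1)}L_{K(2)}S^0\simeq L_{K(1)}(S^0\vee S^{-1}\vee\Sigma^{-2}S/2\vee\Sigma^{-3}S/2),
$$
which has finite dimensional $K(1)$-homology. As $H^0$ is finite, the common
$E_2$-term is finite in each degree. Thus $K(1)_*X$ is finite dimensional, and
$L_{K(1)}X$ is dualizable by \cite[Theorem 8.6]{HS}.

In either case Remark \ref{large} shows that the groups $\pi_k(X/p)$ are finite. So
the pro-$p$ groups $\pi_kX$ are finitely generated.
\end{proof}

\section{The generic case}

We now let $n\ge2$ and $0<t<n$ be arbitrary. We need Moore spectra whose periods
are proportional to their exponents. For $x\in E_*$ the module $E/x$ is
annihilated by $x$, since $E_*$ is even and has no zero divisors. The same then
holds for iterated cofibers.

\begin{lem}\label{moore}
Given $e'\ge1$ there is a $c$ with the following property. For each $m\ge0$ there
is a spectrum $V_m$, built from $2^n$ $K(n)$-local spheres, with
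$$
E\otimes V_m\simeq E/(p^{e'},v_1^{p^{m+c}},v_2^{p^{m+2c}},\dots,v_{n-1}^{p^{m+(n-1)c}})
\quad\text{and}\quad \Sigma^{2Np^{m+nc}}V_m\simeq V_m .
$$
\end{lem}

\begin{proof}
Put $c=e'(r_0+1)$. Suppose that $W$ realizes the quotient by the first $i$ of these
elements, and let $J$ be the ideal they generate. Then $E_*F(W,W)$ is an
$E_*/J$-algebra. As $v_i$ is invariant modulo $I_i$, the element
$x=v_i^{p^{m+(i-1)c+e'}}$ is invariant modulo $J$. It defines a central class in
the multiplicative spectral sequence (\ref{descent}) for $F(W,W)$. Every page is
annihilated by $p^{e'}$, so the $p^{e'}$-th power of a central class on one page
survives to the next. Hence $x^{p^{e'r_0}}=v_i^{p^{m+ic}}$ is a permanent cycle.
For $i<n$ we take the cofiber of a self map which it detects. For $i=n$ this self
map is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
For $r\ge2$ the group $H^r(\GG,E_{r-1})$ is annihilated by a power of $p$, by the
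action of the center. Only finitely many differentials occur. So for some $e$ there
is a map $S^0\to P$ whose Hurewicz image is $p^{e-1}$ times a generator.

By the periodicity theorem \cite{HSm}, there is a finite spectrum $F$ of type $t$
with $E_*F=E_*/(p^e,v_1^{i_1},\dots,v_{t-1}^{i_{t-1}})$, and a self map $v$ of
degree $D$ inducing some $v_t^i$. Put $Q=P\wedge F$, and let $y\in\pi_0Q$ be the
resulting class. For $\lambda\in\Lambda$ put
$$
B_\lambda=\pi_0(S^{-\lambda}\otimes Q),\qquad
\rho_L(\lambda)=|v^LB_\lambda|,\qquad
\rho(\lambda)=\min_L\rho_L(\lambda),
$$
with values in $\{1,2,\dots,\infty\}$.

These functions are measurable. Indeed, $\rho_L(\lambda)$ is the supremum over $j$
of the infimum over $j'\ge j$ of the order of the image of
$$
v^L:\pi_0(S^{-\lambda}\otimes Q\wedge T_{j'})\longrightarrow
\pi_{LD}(S^{-\lambda}\otimes Q\wedge T_j),
$$
and this order is locally constant by Lemma \ref{constant}.

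If $\rho(\lambda)=\infty$, each closed subgroup $\ker v^L$ of $B_\lambda$ has
infinite index. By Baire's theorem their union has uncountable index, so
$S^{-\lambda}\otimes P$ is large. It therefore suffices to show that, for almost
all $\lambda$, we have $\rho(\lambda+k)=\infty$ for some $k\in\Z$.

\emph{Step 1: $\rho$ is $1$ or $\infty$ almost everywhere.}
We have $\rho(\lambda)\le\rho(\lambda+D)$, and translation preserves measure. So
$\rho$ is constant on $\lambda+D\Z$ for almost all $\lambda$. Suppose that this
constant is finite. Then the $v$-power torsion $\tau_\lambda\subseteq B_\lambda$ is
an open subgroup of index $\rho(\lambda)$. Each injection
$$
v^j:B_{\lambda-jD}/\tau_{\lambda-jD}\longrightarrow B_\lambda/\tau_\lambda
$$
is bijective, by counting. But $v$ is nilpotent on every $Q\wedge T_{j'}$, so
$v^jB_{\lambda-jD}$ lies in the open subgroup $\tau_\lambda$ for large $j$. Thus
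$\rho(\lambda)=1$.

The set of $\lambda$ with $\rho(\lambda+k)=1$ for all $k\in\Z$ is invariant under
the dense subgroup $\Z$, so it has measure $0$ or $1$. Assume that it has measure
$1$. Then for every $\epsilon>0$ there is an $L$ such that $v^LB_\lambda=0$ outside
a set of measure $\epsilon$. We derive a contradiction.

\emph{Step 2: an upper bound.}
Choose $e'$ such that $p^{e'}$ is null on $F$, and take $V_m$ as in Lemma
\ref{moore}. Let $\Omega_m$ be the set of $\lambda$ for which $v^{2^nL}$ is
non-zero on $\pi_0(S^{-\lambda}\otimes Q\otimes V_m)$. The spectrum $Q\otimes V_m$
has a filtration, compatible with $v$, whose $2^n$ layers are suspensions of $Q$.
If $\lambda\in\Omega_m$, then $v^L$ is non-zero on $B_{\lambda+k}$ for one of $2^n$
integers $k$ which do not depend on $\lambda$. So $\Omega_m$ has measure at most
$2^n\epsilon$, for every $m$.

\emph{Step 3: a lower bound.}
Let $m$ be large. The elements $p^{e'}$ and $v_l^{p^{m+lc}}$ with $l<t$ act as zero
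on the $E$-module $E\wedge F$. Those with $l\ge t$ form a regular sequence on
$E_*F$. So $E_*(Q\otimes V_m)$ contains
$$
E_*F/(v_t^{p^{m+tc}},\dots,v_{n-1}^{p^{m+(n-1)c}})
$$
as a summand. The Hurewicz image of $v^jy$ there is $p^{e-1}v_t^{ij}$, which is
non-zero for $ij<p^{m+tc}$. Hence $jD\in\Omega_m$ for
$0\le j<p^{m+tc}/i-2^nL$.

Put $\Pi=2Np^{m+nc}$. By Lemmas \ref{constant} and \ref{moore}, $\Omega_m$ is a
union of cosets of $\Pi\Lambda$. The integers $jD$ above lie in $[0,\Pi)$, so they
represent distinct cosets. The measure of $\Omega_m$ is therefore at least
$(p^{m+tc}/i-2^nL)/\Pi$. Letting $m\to\infty$, we obtain
$$
2^n\epsilon\ \ge\ \frac{1}{2iNp^{(n-t)c}} .
$$
The right hand side does not depend on $\epsilon$, which is the required
contradiction.
\end{proof}

\end{document}
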